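\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\Gamma}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\tu}{\widetilde{u}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\mmin}{\mu_{\min}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{Convergence and Exact Rate of\\ Neural Networks for Sparse Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Locally Competitive Algorithm (LCA) is a Hopfield-style network for sparse approximation. The convergence theorem of Balavoine, Romberg and Rozell requires isolated critical points, and their bound on the speed requires an isometry condition along the whole trajectory. We show that for every smooth activation function, every dictionary and almost every signal, all trajectories converge, whether or not the critical points are isolated. For the soft threshold, convergence is always exponential, and we determine the exact speed for Gaussian dictionaries, with no condition on the sparsity, the noise, the threshold or the number of atoms. Up to a vanishing error it equals $(1-\theta)(1-\rho/\theta)$, where $\rho$ is the number of active nodes per measurement and $\theta$ is the largest of $\sqrt\rho$ and the real roots of an explicit quadratic. In large networks, every smaller speed holds from time zero with a constant independent of the dimension. In the low-noise limit, the speed vanishes at the Donoho--Tanner transition with exponent $3/2$.
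\end{abstract}

\section{Introduction}

\IEEEPARstart{R}{epresenting} a signal by a few atoms of an overcomplete dictionary is a basic task in Compressed Sensing (CS) and in models of sensory coding. The Locally Competitive Algorithm (LCA) \cite{rozell} performs this task with a network of leaky integrators that can be built in analog hardware. The cost of a computation is then the time that the network takes to settle. One therefore needs to know whether it settles, and how fast.

Balavoine, Romberg and Rozell \cite{brr} addressed both questions. Their Theorem~1 states that the LCA converges when the critical points of the objective are isolated. Their Theorem~3 gives exponential convergence with speed $(1-\alpha\delta)/\tau$ when $\alpha\delta<1$. Here $\tau$ is the time constant, $\alpha$ bounds the slope of the activation function, and $\delta$ is a two-sided isometry constant for the active sets visited by the trajectory. They conjectured that isolation is unnecessary, and left open the estimation of the speed in CS.

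Later work gives partial answers. Isolation was dropped in \cite{loj} by means of the {\L}ojasiewicz inequality, which needs a subanalytic objective. Tang \cite{tang} pointed out gaps in the proofs of \cite{brr,loj}, proved convergence for the soft threshold when the minimizer is unique, and asked about the remaining case. The visited active sets were controlled in \cite{speed} under a restricted isometry property (RIP). The firing-rate variant of the network, which is the proximal gradient flow, converges for convex penalties \cite{abbas}. For the $\ell_1$ penalty it converges linear-exponentially under RIP \cite{positive}, and its cost decays exponentially at a rate given by a Polyak--{\L}ojasiewicz constant \cite{gokhale}. In discrete time, the local rate is known in terms of the Gram matrix of the final support \cite{liang}, and there are dimension-free bounds down to the noise level \cite{oymak}. None of these results evaluates the true speed. The obstacle is that the final support is selected using the dictionary itself, so its columns do not form an ordinary random matrix.

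This paper improves both theorems of \cite{brr}. Section~\ref{sec:conv} proves convergence for almost every signal without isolation, convexity or analyticity. Section~\ref{sec:rate} contains the main result, a closed formula for the exact speed with a Gaussian dictionary. It holds in finite dimension and uniformly in all the problem parameters. For large networks, including those with random unit-norm atoms, we compute its limit and show that this limit controls the whole trajectory. Section~\ref{sec:ex} evaluates the formula at low noise and compares it with the bound of \cite{brr}.

\section{Background}

We first recall the optimization problem and the network, and record some identities. Throughout, $\norm{\cdot}$ is the Euclidean or operator norm, and $\mmin$ denotes the smallest eigenvalue.

\subsection{Sparse Approximation}

Given a signal $y\in\R^M$, a dictionary $\Phi=[\Phi_1,\dots,\Phi_N]$ and $\lambda>0$, the goal is to minimize
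\begin{equation}
V(a)=\tfrac12\norm{y-\Phi a}^2+\lambda\sum_{n=1}^N C(a_n),
\label{eq:V}
\end{equation}
where the penalty $C$ promotes sparsity. We write $\Phi_\Lambda$ and $a_\Lambda$ for the columns and entries indexed by a set $\Lambda$. The columns need not have unit norm.

\subsection{LCA Structure}

The states $u(t)$ and outputs $a(t)$ obey
\begin{equation}
\tau\dot u=-u+Wa+\Phi^Ty,\qquad a=T_\lambda(u),\qquad W=I-\Phi^T\Phi .
\label{eq:dyn}
\end{equation}
We set $\tau=1$; in general, all speeds are divided by $\tau$. The activation function $T_\lambda$ acts entrywise. It is odd, vanishes on $[-\lambda,\lambda]$, and equals a continuous function $f$ on $[\lambda,\infty)$, where
\begin{equation}
f(\lambda)=0,\qquad f'(u)>0,\qquad f(u)\le u\qquad(u>\lambda).
\label{eq:cond}
\end{equation}
These are the conditions of \cite{brr}. As in the rate analysis there, we take $f'$ to be bounded on bounded sets, so that \eqref{eq:dyn} has unique global solutions. The penalty is defined on the range of $T_\lambda$ by
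\begin{equation}
\lambda C(T_\lambda(u))=uT_\lambda(u)-\tfrac12T_\lambda(u)^2-\int_0^uT_\lambda(s)\,ds .
\label{eq:C}
\end{equation}
Put $g(u)=u-T_\lambda(u)$. Then $ug(u)\ge0$, and $\lambda C'(a)=g(u)$ when $a=T_\lambda(u)\neq0$. Hence $C\ge0$, and $C$ is convex if $f'\le1$. The \emph{soft threshold} $f(u)=u-\lambda$ corresponds to $C(a)=|a|$.

\subsection{LCA Node Dynamics}

The \emph{active set} is $\G=\{n:|u_n|>\lambda\}$ and the \emph{residual} is $r=y-\Phi a$. Equations \eqref{eq:dyn} and \eqref{eq:C} give
\begin{equation}
\dot u=\Phi^Tr-g(u),\qquad \frac{d}{dt}V(a)=-\dot u^T\dot a\le0\quad\text{for almost all }t.
\label{eq:basic}
\end{equation}
Fixed points thus satisfy $g(u^*)=\Phi^Tr^*$, and their outputs are the critical points of $V$. For a fixed point $u^*$ with active set $\G_*$, we write $\tu=u-u^*$ and $\ta=a-a^*$, so that
\begin{equation}
\dot{\tu}=-\tu+W\ta .
\label{eq:err}
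\end{equation}

\section{Convergence Results}
\label{sec:conv}

For a classical Hopfield network, Sard's theorem makes the fixed points isolated for almost every input in $\R^N$; see, e.g., \cite{vidyasagar}. The LCA input $\Phi^Ty$ is confined to a subspace, and isolation can fail for an open set of signals. For example, take four unit atoms on a small circle of the sphere in $\R^3$. The $\ell_1$ problem then has a segment of minimizers for all $y$ near a large multiple of their sum. Our first theorem avoids this difficulty by reducing the convergence of the states to that of the residual.

\begin{theorem}
\label{th:conv}
Under \eqref{eq:cond}, every trajectory of the LCA is bounded, and it converges to a fixed point if and only if its residual converges. All trajectories converge in each of the following cases:
\begin{enumerate}
\item for every $\Phi$ and every $y$, if $f'\le1$;
\item for every $\Phi$ and almost every $y$, if $f$ is of class $C^{2N}$ on $(\lambda,\infty)$;
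\item for almost every $y$, if $f$ is of class $C^1$ on $(\lambda,\infty)$, $N\ge M$, and any $M$ columns of $\Phi$ are linearly independent.
\end{enumerate}
\end{theorem}

The limit may depend on the initial state, but the exceptional set of signals does not. Part~1 answers the question in \cite{tang} and is the counterpart for the LCA of the result in \cite{abbas}. Parts~2 and~3 allow nonconvex penalties, including bounded ones for which $V$ is not coercive. They apply with probability one when the signal contains independent noise with a density. The proof is in Appendix~\ref{app:conv}.

\section{Exponential Convergence Rate}
\label{sec:rate}

We first express the speed through submatrices of $\Phi$ that depend only on the fixed point. We then compute the relevant eigenvalue for random dictionaries.

\begin{definition}
The LCA has \textbf{exact speed} $c_*$ if it has a unique fixed point $u^*$, every trajectory satisfies $\norm{\tu(t)}=O(e^{-ct})$ for all $c<c_*$, and $t^{-1}\log\norm{\tu(t)}\to-c_*$ for almost every initial state.
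\end{definition}

\subsection{Arbitrary Dictionaries}

\begin{theorem}
\label{th:det}
Let $\Phi$ and $y$ be arbitrary.
\begin{enumerate}
\item For the soft threshold, let $u^*$ be the limit of a trajectory and $\overline\G=\{n:|u_n^*|\ge\lambda\}$. Let $c_*$ be the smallest of $1$ and the nonzero eigenvalues of the matrices $\Phi_\G^T\Phi_\G$ with $\G_*\subseteq\G\subseteq\overline\G$. Then $\norm{\tu(t)}=O((1+t)e^{-c_*t})$. If $\overline\G=\G_*$, $|\G_*|<N$ and $\Phi_{\G_*}$ has independent columns, then $c_*$ is the exact speed.
\item Suppose that $f'\le\alpha\le1$ and $\norm\Phi\le L$. Let $u^*$ be a fixed point, $\gamma>0$ and $\Lambda=\{n:|u_n^*|>\lambda-\gamma\}$. Assume that, for some $0\le\delta<1$ and some integer $m\ge1$,
\begin{equation}
\Phi_{\Lambda\cup\Delta}^T\Phi_{\Lambda\cup\Delta}\succeq(1-\delta)I\qquad\text{whenever }|\Delta|\le m.
\label{eq:static}
\end{equation}
For $0<c<1-\alpha\delta$ and $R>0$, there is $K=K(\alpha,\delta,c,L,R)$ such that every trajectory with $\norm{\tu(0)}\le R\gamma\sqrt m$ satisfies
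\begin{equation}
\norm{\tu(t)}\le Ke^{-ct}\norm{\tu(0)},\qquad\forall t\ge0.
\label{eq:global}
\end{equation}
\end{enumerate}
\end{theorem}

Part~1 is a continuous-time analog of the local analysis in \cite{liang}. It accounts for the experimental observation in \cite{brr} that the final support predicts the decay better than the largest visited support. Part~2 assumes nothing about the visited sets. Its hypothesis, and the growth bound in its proof, are of the kind used in \cite[Lemma~3.1]{bm}.

We need the following lemma, proved in Appendix~\ref{app:window} by a circle-criterion argument. Related contraction estimates appear in \cite{contract}.

\begin{lemma}
\label{lem:window}
Let $f'\le\alpha$. Suppose that a set $J$ contains $\G_*$ and all the active sets visited during $[0,t]$, and that $\Phi_J^T\Phi_J\succeq(1-\delta)I$ with $\delta\ge0$. Then
\[
\norm{\tu(t)}\le e\left(1+\tfrac12\alpha\norm Wt\right)e^{-(1-\alpha\delta)t}\norm{\tu(0)}.
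\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:det}]
In part~1, the limit exists by Theorem~\ref{th:conv}. For large $t$ we have $\G_*\subseteq\G\subseteq\overline\G$, and $g(u_n)=g(u_n^*)$ for $n\in\G$. Hence $\ta$ is supported on $\G$. By \eqref{eq:basic}, for almost all large $t$,
\[
\dot a_\G=-\Phi_\G^T\Phi_\G\ta_\G,\qquad \dot a_{\G^c}=0,\qquad
\frac{d}{dt}\norm{\Phi\ta}^2=-2\norm{\Phi_\G^T\Phi_\G\ta_\G}^2\le-2c_*\norm{\Phi\ta}^2 .
\]
So $\Phi\ta$ and $\dot a$ are $O(e^{-c_*t})$. Integrating from $t$ to infinity gives the same bound for $\ta$, and \eqref{eq:err} gives the bound for $\tu$.

Now make the additional assumptions. All minimizers have the same residual, so they are supported on $\overline\G$, and the fixed point is unique. Near $u^*$ the system is linear and block triangular, with diagonal blocks $-\Phi_{\G_*}^T\Phi_{\G_*}$ and $-I$. Its solutions have exponent exactly $-c_*$ unless $\tu$ lies in a certain proper subspace. The time-$j$ maps of \eqref{eq:dyn}, $j\in\mathbb N$, are bi-Lipschitz. The initial states that they send into this subspace therefore form a null set.

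For part~2, put $\ell=\gamma\sqrt m$ and $\tV=V(a)-V(a^*)$. Then
\[
\tV=\tfrac12\norm{\Phi\ta}^2+\sum_n\left[\lambda C(a_n)-\lambda C(a_n^*)-g(u_n^*)\ta_n\right]
\ge\tfrac12\norm{\Phi\ta}^2+\gamma\norm{a_{\Lambda^c}}_1,
\]
because $C$ is convex and $C(a)\ge|a|$. Let $\Delta$ index the $m$ largest entries of $a_{\Lambda^c}$ in absolute value, or all of them if there are fewer. The remaining entries have Euclidean norm at most $\norm{a_{\Lambda^c}}_1/\sqrt m\le\tV/\ell$. By \eqref{eq:static},
\begin{equation}
\norm{\ta}\le\frac{\tV}{\ell}+\frac{(2\tV)^{1/2}+L\tV/\ell}{\sqrt{1-\delta}}.
\label{eq:growth}
\end{equation}

The function $E=\sum_n\int_{u_n^*}^{u_n}(T_\lambda(s)-a_n^*)\,ds$, which also appears in \cite{brr}, lies between $0$ and $\norm\tu^2/2$. Since $-\dot u$ is a subgradient of $V$ at $a$, we have $\dot E=\ta^T\dot u\le-\tV$. As $\tV$ is nonincreasing, $\tV(t)\le R^2\ell^2/(2t)$. Also $\norm{\dot u}\le b\norm\tu$ with $b=2+L^2$. Use Gronwall's inequality on $[0,1]$, and \eqref{eq:growth} and \eqref{eq:err} afterwards. This gives $\norm{\tu(t)}\le\ell\,\epsilon(t)$, where $\epsilon(t)\to0$ and the function $\epsilon$ depends only on $\delta,L,R$.

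Choose $t_1>0$ with $e(1+bt_1/2)e^{-(1-\alpha\delta)t_1}\le e^{-ct_1}$. A node outside $\Lambda$ that is active at some time in $[t,t+t_1]$ satisfies $|\tu_n(t)|+\int_t^{t+t_1}|\dot u_n|\ge\gamma$. By Minkowski's and Gronwall's inequalities, the number of such nodes is at most
\[
\gamma^{-2}e^{2bt_1}\norm{\tu(t)}^2\le m\,e^{2bt_1}\epsilon(t)^2 .
\]
This is at most $m$ for all $t\ge t_0$, where $t_0$ depends only on $\alpha,\delta,c,L,R$. Lemma~\ref{lem:window} then gives $\norm{\tu(t+t_1)}\le e^{-ct_1}\norm{\tu(t)}$ for $t\ge t_0$. Iterating proves \eqref{eq:global} with $K=e^{(b+c)(t_0+t_1)}$.
\end{IEEEproof}

\subsection{Exact Speed for Gaussian Dictionaries}

From now on $T_\lambda$ is the soft threshold and $N>M\ge2$. We consider the CS model
\begin{equation}
y=\Phi a_0+\sigma\eta,
\label{eq:model}
\end{equation}
where $a_0$ is deterministic, $\Phi$ has independent $\mathcal N(0,1/M)$ entries, and $\eta$ is an independent standard Gaussian vector.

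For $0<\rho\le1$ and vectors $w,p$ with $\norm p\le1$, let $\theta$ be the largest of $\sqrt\rho$ and the real roots, if any, of
\begin{equation}
Q(x)=\left(x-\norm p^2\right)\left(x-\rho+\norm w^2\right)+(w^Tp)^2 .
\label{eq:Q}
\end{equation}
Since $Q(x)>0$ for $x>1$, we have $\theta\le1$. Define
\begin{equation}
\cc(\rho,w,p)=(1-\theta)\left(1-\frac\rho\theta\right).
\label{eq:c}
\end{equation}
When the minimizer $a^*$ has $k=|\G_*|\ge1$ active nodes, we evaluate this function at
\begin{equation}
\rho=\frac kM,\qquad w=\frac{\lambda\sign(a^*_{\G_*})}{\norm{r^*}},\qquad
p=\frac{(a_0-a^*)_{\G_*}}{\sqrt{\norm{a_0-a^*}^2+M\sigma^2}} .
\label{eq:par}
\end{equation}

\begin{theorem}
\label{th:gauss}
For all $N>M\ge2$, $a_0\in\R^N$, $\lambda>0$ and $\sigma\ge0$, the LCA almost surely has an exact speed $c_*$. It equals $1$ if $k=0$. There is an absolute constant $C_0$ such that, for all $\epsilon>0$,
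\[
\PP\left(k\ge1\ \text{ and }\ \left|\sqrt{c_*}-\sqrt{\cc(\rho,w,p)}\right|>C_0M^{-1/4}+\epsilon\right)\le2Me^{-M\epsilon^2/4}.
\]
\end{theorem}

The error does not depend on $N$, and $a_0$ need not be sparse. When $\theta=\sqrt\rho$, the formula gives the Marchenko--Pastur edge $(1-\sqrt\rho)^2$, as for $k$ columns chosen in advance. When $\theta>\sqrt\rho$, the selection of the support creates a strictly slower mode. This is a transition of the type found in \cite{bbp}. The product of the roots of $Q$ is at most $\rho$, so the second case occurs exactly when $Q(\sqrt\rho)<0$.

The proof rests on the exact law of the Gram matrix given the solution, which we obtain from the Kac--Rice formula. This formula has been used to study Hessians of smooth empirical risks \cite{asgari,maillard}. The device of adding variables to make the optimality equations Gaussian appears in \cite{asgari}. For $\sigma>0$, put
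\[
\Psi=\left[\Phi,\ \eta/\sqrt M\right],\qquad v=\left(a_0-a^*,\ \sigma\sqrt M\right),\qquad
q=\frac{\Psi^Tr^*}{\norm{r^*}},\qquad \Pi=I-\frac{vv^T}{\norm v^2}.
\]
Thus $r^*=\Psi v$, $w=q_{\G_*}$ and $p=v_{\G_*}/\norm v$. The next two lemmas are proved in Appendices~\ref{app:law} and~\ref{app:eig}.

\begin{lemma}
\label{lem:law}
Let $\sigma>0$. Conditionally on $(a^*,r^*,q)$ with $k\ge1$, the matrix $\Psi^T\Psi$ is distributed as
\begin{equation}
qq^T+M^{-1}\Pi Z^TZ\Pi .
\label{eq:law}
\end{equation}
Here the law of $Z\in\R^{(M-1)\times(N+1)}$ is the standard Gaussian law reweighted by the determinant of the $\G_*\times\G_*$ block of \eqref{eq:law}. An event of probability $P_0$ before reweighting has probability at most $M\sqrt{P_0}$ after it.
\end{lemma}

\begin{lemma}
\label{lem:eig}
The value $\cc$ is a continuous function of $\rho$, $\norm w$, $\norm p$ and $w^Tp$. Let $1\le k\le M$, let $w,p\in\R^k$ with $\norm p\le1$, and let $Z\in\R^{(M-1)\times k}$ be standard Gaussian. Put $S=(I-pp^T)^{1/2}$ and
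\[
\mu=\min\left\{1,\ \mmin\left(ww^T+M^{-1}SZ^TZS\right)\right\}.
\]
Then, for an absolute constant $C_0$ and all $\epsilon>0$,
\[
\PP\left(\left|\sqrt\mu-\sqrt{\cc(k/M,w,p)}\right|>C_0M^{-1/4}+\epsilon\right)\le2e^{-M\epsilon^2/2}.
\]
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{th:gauss}]
A minimizer of smallest support has independent active columns. If its support is $\G$ and its signs are $s$, its residual is
\begin{equation}
r=y-\Phi_\G(\Phi_\G^T\Phi_\G)^{-1}(\Phi_\G^Ty-\lambda s).
\label{eq:res}
\end{equation}
For fixed $\G$, $s$ and $n\notin\G$, the quantities $\Phi_n^Tr\pm\lambda$ are rational functions of $(\Phi,\eta)$. They are nonzero when $\Phi_n=0$, hence nonzero almost surely. By part~1 of Theorem~\ref{th:det}, the exact speed exists. It equals $\min\{1,\mmin(\Phi_{\G_*}^T\Phi_{\G_*})\}$ if $k\ge1$, and $1$ if $k=0$.

Let $\sigma>0$. Before reweighting, the rows of $(Z\Pi)_{\G_*}$ are independent Gaussian vectors with covariance $I-pp^T$. The $\G_*$ block of \eqref{eq:law} then has the law of the matrix in Lemma~\ref{lem:eig}, and the two lemmas give the bound.

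For $\sigma=0$, fix $(\Phi,\eta)$ and let $\sigma\downarrow0$. Almost surely no node is on the threshold at $\sigma=0$. The support and signs are therefore constant for small $\sigma$, and the parameters \eqref{eq:par} converge. Their denominators are nonzero when $k\ge1$, because $r^*\ne0$. The bound follows from the continuity of $\cc$ and Fatou's lemma.
\end{IEEEproof}

\subsection{Large Networks}

Let $N\to\infty$ with $M/N=\nu\in(0,1)$ and $\lambda,\sigma>0$ fixed. Assume that the empirical law of the entries of $a_0$ has bounded fourth moment and converges weakly to the law of a variable $X$ with $\PP(X\ne0)>0$. Let $G$ be an independent standard Gaussian variable. The state evolution equations
\begin{equation}
\bar\sigma^2=\sigma^2+\nu^{-1}\E\left(T_{\kappa\bar\sigma}(Y)-X\right)^2,\qquad
\lambda=\kappa\bar\sigma(1-\rho),
\label{eq:se}
\end{equation}
where $Y=X+\bar\sigma G$ and $\rho=\nu^{-1}\PP(|Y|>\kappa\bar\sigma)$, have a unique positive solution $(\bar\sigma,\kappa)$ \cite{bm}.

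We use the following results of \cite[Theorems~3.1--3.3 and Section~4.1]{mm}, with the limiting parameters identified by \cite[Theorem~1.5]{bm}. In probability,
\begin{equation}
k/M\to\rho,\qquad \norm{r^*}/\sqrt M\to\lambda/\kappa,
\label{eq:known}
\end{equation}
and the empirical law of the pairs $(a^d_n,a_{0,n})$, where $a^d=a^*+\Phi^Tr^*/(1-k/M)$, converges to the law of $(Y,X)$ in the Wasserstein distance of order two.

Put $D=(\kappa-G\sign Y)\mathbf 1_{\{|Y|>\kappa\bar\sigma\}}$. Let $c_\infty$ be the value of \eqref{eq:c} at the limiting $\rho$ and at
\begin{equation}
\norm w^2=\kappa^2\rho,\qquad \norm p^2=\E D^2/\nu,\qquad w^Tp=\kappa\,\E D/\nu .
\label{eq:lim}
\end{equation}
By \eqref{eq:se}, $0<\rho<1$ and $\norm p^2\le1-\sigma^2/\bar\sigma^2$. Hence $0<c_\infty<1$.

\begin{theorem}
\label{th:large}
In \eqref{eq:model}, let $\Phi$ be Gaussian as above, or let its columns be independent and uniform on the unit sphere.
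\begin{enumerate}
\item With probability tending to one the LCA has an exact speed, and this speed converges in probability to $c_\infty$.
\item For all $0<c<c_\infty$ and $R>0$, there is a constant $K$ independent of $N$ with the following property. With probability tending to one, all trajectories with $\norm{u(0)}\le R\sqrt N$ satisfy
\[
\norm{u(t)-u^*}\le Ke^{-ct}\norm{u(0)-u^*},\qquad\forall t\ge0 .
\]
\end{enumerate}
\end{theorem}

Relative accuracy $\epsilon$ is thus reached by time $c^{-1}\log(K/\epsilon)$, independently of the size of the network. Part~1 shows that part~2 fails for every $c>c_\infty$.

\begin{IEEEproof}
All bounds below hold with probability tending to one. First let $\Phi$ be Gaussian. The optimality conditions give $a^*=T_{\lambda/(1-k/M)}(a^d)$. On the event $|Y|>\kappa\bar\sigma$ we have $X-T_{\kappa\bar\sigma}(Y)=\bar\sigma D\sign Y$. Since $Y$ has a density, the cited results show that $\norm v^2/M\to\bar\sigma^2$ and that the parameters \eqref{eq:par} have the limits \eqref{eq:lim}. Theorem~\ref{th:gauss} now proves part~1.

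We next claim that for each small $\epsilon>0$ there is $\zeta\in(0,\nu(1-\rho))$ such that
\begin{equation}
\left|\mmin(\Phi_J^T\Phi_J)-c_\infty\right|\le\epsilon\qquad\text{for all $J$ with }|J\triangle\G_*|\le\zeta N .
\label{eq:robust}
\end{equation}
The $J$ block of \eqref{eq:law} is of the form in Lemma~\ref{lem:eig}, with parameters $|J|/M$, $q_J$ and $v_J/\norm v$. For $n\le N$ we have $|q_n|\le\lambda/\norm{r^*}=O(N^{-1/2})$. The Wasserstein convergence makes the numbers $v_n^2$, $n\le N$, uniformly integrable under their empirical law. For small $\zeta$, the value of $\cc$ for every such $J$ is therefore within $\epsilon/2$ of $c_\infty$. By Lemmas~\ref{lem:law} and~\ref{lem:eig}, each $J$ violates \eqref{eq:robust} with conditional probability at most $2Me^{-c'M}$, where $c'>0$ depends only on $\epsilon$. There are at most $(e/\zeta)^{\zeta N}$ such sets, so a union bound proves the claim for small $\zeta$.

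The empirical law of $u^*=a^*+(1-k/M)(a^d-a^*)$ converges to that of a strictly increasing function of $Y$, which has no atoms. Choose $\gamma>0$ so that at most $\zeta N/4$ nodes have $|u_n^*|$ within $2\gamma$ of $\lambda$. Then \eqref{eq:robust} gives \eqref{eq:static} with $m=\lfloor\zeta N/4\rfloor$ and $1-\delta=c_\infty-\epsilon$. Moreover, $\norm\Phi\le2+\nu^{-1/2}$ and $\norm{u^*}=O(\sqrt N)$. Taking $\epsilon<(c_\infty-c)/2$, part~2 follows from Theorem~\ref{th:det}.

Finally, obtain a dictionary $\Phi'$ with uniform unit columns by normalizing those of $\Phi$, and keep the same $a_0$ and $\eta$. Primes will refer to this problem. We have $\norm{\Phi'-\Phi}=o(1)$, so $|V'-V|=o(N)$ on the ball $\norm{a-a^*}\le\sqrt N$. For each fixed $\xi\in(0,1)$, \eqref{eq:growth} bounds $V(a)-V(a^*)$ below by a positive multiple of $N$ on the sphere $\norm{a-a^*}=\xi\sqrt N$. By convexity, every minimizer of $V'$ is within $o(\sqrt N)$ of $a^*$. The corresponding fixed point is within $o(\sqrt N)$ of $u^*$, so only $o(N)$ of its entries move by more than $\gamma$.

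It follows that $\G_*'$ and all the sets $\Lambda'\cup\Delta$ in \eqref{eq:static} are covered by \eqref{eq:robust}, which holds for $\Phi'$ with $2\epsilon$ in place of $\epsilon$. This proves part~2 for $\Phi'$, and shows that $|\G_*'|<M$. Almost surely any $M$ columns of $\Phi'$ are independent. For $|\G|<M$ and $n\notin\G$, the inner product of $\Phi_n'$ with the residual \eqref{eq:res} is then a nonconstant affine function of $\eta$. Almost surely it differs from $\pm\lambda$. Part~1 of Theorem~\ref{th:det} and \eqref{eq:robust} complete the proof.
\end{IEEEproof}

\section{Examples}
\label{sec:ex}

\subsection{The Low-Noise Limit}

Let $\beta=\PP(X\neq0)\in(0,1)$ and
\[
\psi(\kappa)=\beta(1+\kappa^2)+(1-\beta)\E(|G|-\kappa)_+^2 .
\]
This function is strictly convex. Its minimum $\nu_0=\psi(\kappa_0)$, attained at some $\kappa_0>0$, is the Donoho--Tanner threshold above which $\ell_1$ minimization recovers a signal with a fraction $\beta$ of nonzero entries \cite{dmm}.

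\begin{corollary}
\label{cor:dt}
Let $\nu_0<\nu<1$, let $\kappa$ be the larger root of $\psi(\kappa)=\nu$, and put $\rho=[\beta+(1-\beta)\PP(|G|>\kappa)]/\nu$. As $\lambda\to0$ and $\sigma/\lambda\to0$, the speed $c_\infty$ tends to the value $c_0$ of \eqref{eq:c} for
\[
Q(x)=(x-1)(x-\rho+\kappa^2\rho)+(1-\rho)^2 .
\]
We have $c_0<(1-\sqrt\rho)^2$ if and only if $\kappa^2\rho+\rho^{3/2}>1$. As $\nu\downarrow\nu_0$,
\[
c_0\sim\kappa_0\left(\nu/\nu_0-1\right)^{3/2}.
\]
\end{corollary}

\begin{IEEEproof}
Regard $\rho$ as a function of $\kappa$. Differentiation and Gaussian integration by parts give $\psi''=2\nu\rho$ and $\psi-\kappa\psi'/2=\nu\rho$. At the larger root, therefore, $1-\rho=\kappa\psi'/(2\nu)>0$.

Write $\bar\sigma=\lambda z$. After division by $\bar\sigma^2$ and $\lambda$, the equations \eqref{eq:se} converge, locally uniformly in $(\kappa,z)\in(0,\infty)^2$, to $\psi(\kappa)=\nu$ and $\kappa z(1-\rho)=1$. The larger root gives a solution with nonsingular Jacobian. Such a solution persists under small continuous perturbations, so the unique solution of \eqref{eq:se} converges to it. Dominated convergence gives $\E D^2\to\psi$ and $\E D\to\psi'/2$. Thus $\norm p^2\to1$ and $w^Tp\to1-\rho$, which yields $Q$. The criterion follows from $Q(\sqrt\rho)=(1-\sqrt\rho)(1-\rho^{3/2}-\kappa^2\rho)$.

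Since $\psi''(\kappa_0)=2\nu_0$, we have $1-\rho\sim\kappa_0(\kappa-\kappa_0)\sim\kappa_0(\nu/\nu_0-1)^{1/2}$ as $\nu\downarrow\nu_0$. The criterion then holds, and $\theta\to1$. The equation $Q(\theta)=0$ gives $1-\theta\sim(1-\rho)^2/\kappa_0^2$. Hence $c_0\sim(1-\rho)^3/\kappa_0^2$.
\end{IEEEproof}

\subsection{Comparison with the Isometry Bound}

Restricting \eqref{eq:law} to vectors on $\G_*$ orthogonal to $w$ and $p$ leaves an ordinary Wishart matrix. By Lemma~\ref{lem:law} and Gaussian concentration, the largest eigenvalue of $\Phi_{\G_*}^T\Phi_{\G_*}$ is at least $(1+\sqrt\rho)^2-o(1)$. Even if the trajectory visited no other support, the speed $1-\delta$ of \cite{brr} would thus be asymptotically at most $1-2\sqrt\rho-\rho$. This is always less than $(1-\sqrt\rho)^2$, and it is negative once $\rho>(\sqrt2-1)^2\approx0.17$.

For example, evaluating Corollary~\ref{cor:dt} at $\beta=0.1$, where $\nu_0\approx0.33$, gives the following rounded values. The isometry condition of \cite{brr} fails in both cases.
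\[
\begin{array}{c|ccccc}
\nu&\kappa&\rho&\theta&c_0&(1-\sqrt\rho)^2\\\hline
0.50&1.97&0.288&0.659&0.192&0.215\\
0.35&1.41&0.696&0.943&0.015&0.028
\end{array}
\]

\section{Conclusion}

The LCA converges whenever its residual does, and this gives convergence for almost every signal without isolated critical points. For the soft threshold and Gaussian dictionaries, its speed is given by \eqref{eq:c} over the whole range of parameters. In large networks this speed also bounds the transient, up to an arbitrarily small loss and a constant independent of the dimension.

For nonconvex penalties, Theorem~\ref{th:conv} makes no claim about the exceptional signals, or about activation functions that are only $C^1$ when the dictionary is degenerate. The formula for the speed is proved only for Gaussian and uniform spherical atoms. We do not know whether it extends to other ensembles.

\appendices

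\section{Proof of Theorem \ref{th:conv}}
\label{app:conv}

\begin{IEEEproof}
\emph{Boundedness.} For $J\subseteq\{1,\dots,N\}$, let $P_J$ be the orthogonal projection onto the vectors of $\ker\Phi$ supported on $J$. Let $P$ project onto $\ker\Phi$ and put $P^\perp=I-P$. By \eqref{eq:basic} and $C\ge0$, the residual is bounded, and hence so is $P^\perp a$. Since
\[
P^\perp\dot u=-P^\perp u+P^\perp a+\Phi^Tr,
\]
the vector $P^\perp u$ is bounded too.

Let $e_n$ be the coordinate vectors. Choose $\epsilon\in(0,1)$ so that $\norm{P_Je_n}^2(1/\epsilon-1)\ge4$ whenever $P_Je_n\ne0$. Choose $A>0$ with $A\epsilon^N\ge\sup_t\norm{P^\perp u(t)}^2$, and define
\[
F(u)=\max_J\left(\norm{P_Ju}^2+A\epsilon^{|J|}\right).
\]
At a point of the trajectory, let $J$ attain the maximum and put $z=P_Ju$. Comparison with the full index set gives $\norm{Pu-z}^2\le A\epsilon^{|J|}$, so $\norm{u-z}^2\le2A\epsilon^{|J|}$. If $z_n\ne0$, then $P_J-P_{J\setminus\{n\}}$ projects onto the line through $P_Je_n$. Comparison with $J\setminus\{n\}$ gives
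\[
z_n^2\ge\norm{P_Je_n}^2(1/\epsilon-1)A\epsilon^{|J|}\ge4A\epsilon^{|J|}>\norm{u-z}^2 .
\]
Thus $u_n$ has the sign of $z_n$, and $\frac{d}{dt}\norm{P_Ju}^2=-2z^Tg(u)\le0$. This holds for every maximizing $J$, so $F(u(t))$ is nonincreasing. As $F(u)\ge\norm{Pu}^2$, the trajectory is bounded.

\emph{Limit points.} The set $\Omega$ of limit points of the trajectory is compact, connected and invariant, and $V(T_\lambda(u))$ is constant on it. Along an orbit in $\Omega$, \eqref{eq:basic} gives $\dot u^T\dot a=0$. Since $T_\lambda$ is nondecreasing and locally Lipschitz, $\dot a=0$ almost everywhere. The orbit then solves $\dot u=-u+\text{const}$ and is bounded for all $t\in\R$, so it is constant. Hence $\Omega$ consists of fixed points.

\emph{Reduction to the residual.} If $u$ converges, so does $r$. Conversely, suppose that the residual takes a single value $r^*$ on $\Omega$. Then $g(u)=\Phi^Tr^*$ and $\Phi u=y-r^*+\Phi\Phi^Tr^*$ are constant on $\Omega$. The projection of $\Omega$ on the $n$th axis is a compact interval $I_n$, on which $g$ equals $\Phi_n^Tr^*$.

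Choose $u^*\in\Omega$ for which $J=\{n:u_n^*\in\operatorname{int}I_n\}$ has maximal size. Let $\mathcal B$ be a closed ball around $u^*$, so small that $u_n\in\operatorname{int}I_n$ for all $u\in\mathcal B$ and $n\in J$. Take its radius smaller than the length of every nontrivial $I_n$. If $u\in\Omega\cap\mathcal B$ and $n\notin J$, maximality forces $u_n$ to be an endpoint of $I_n$, and hence $u_n=u_n^*$. Since $\Phi u=\Phi u^*$, we obtain
\begin{equation}
u-u^*=P_J(u-u^*),\qquad\forall u\in\Omega\cap\mathcal B .
\label{eq:face}
\end{equation}
On the other hand, while the trajectory is in $\mathcal B$,
\[
P_J\dot u=-P_Jg(u)=-P_J\Phi^Tr^*=0 .
\]
Suppose that the trajectory does not converge to $u^*$. After shrinking $\mathcal B$, it travels infinitely often inside $\mathcal B$ from points tending to $u^*$ to the boundary. The exit points accumulate at some $u\in\Omega\cap\partial\mathcal B$ with $P_J(u-u^*)=0$. This contradicts \eqref{eq:face}.

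It remains to show, in each of the three cases, that the residual is constant on $\Omega$.

\emph{Part 1.} Both $T_\lambda$ and $g$ are nondecreasing. Any two fixed points therefore satisfy
\[
0\le(a-a')^T(g(u)-g(u'))=-\norm{\Phi(a-a')}^2 .
\]

\emph{Part 2.} We show that, for almost every $y$, two fixed points with the same value of $V$ have the same residual. Fix two sign patterns, an index $i$, and all entries of $y$ except $y_i$. The pairs of outputs $(a,a')$ with these patterns and with $[\Phi(a-a')]_i\ne0$ form an open subset of a space of dimension at most $2N$. On this set,
\[
V(a)-V(a')=\left(h(a,a')-y_i\right)[\Phi(a-a')]_i,
\]
where $h$ is of class $C^{2N}$ and does not depend on $y_i$. If $a$ and $a'$ are outputs of fixed points with equal values of $V$, the left side and its gradient vanish. Then $y_i$ is a critical value of $h$. By Sard's theorem, these values form a null set. The corresponding set of signals $y$ is $\sigma$-compact, hence measurable, and is null by Fubini's theorem. There are finitely many patterns and indices.

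\emph{Part 3.} Let $B$ be the image under $g$ of the closed set $\{\pm\lambda\}\cup\{u:g'(u)=0\}$. It is $\sigma$-compact and, by Sard's theorem, null. The complement of that closed set is a countable union of compact intervals on which $g$ is bi-Lipschitz. Extend the inverses of these restrictions to Lipschitz functions $h_1,h_2,\dots$ on $\R$.

Consider a fixed point, so that $g(u_n)=\Phi_n^Tr$. If at least $M$ of these numbers lie in $B$, then $r\in(\Phi_J^T)^{-1}B^M$ for some $J$ of size $M$. Otherwise choose $J$ of size $M$ containing all $n$ with $\Phi_n^Tr\in B$. Then $r=(\Phi_J^T)^{-1}g(u_J)$, and $u_n=h_{j_n}(\Phi_n^Tr)$ for $n\notin J$ and suitable indices $j_n$. Hence $y=r+\Phi T_\lambda(u)$ is the image of $u_J$ under one of countably many locally Lipschitz maps from $\R^M$ to $\R^M$, which do not depend on $y$. By the area formula, almost every $y$ has at most countably many preimages under each map.

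For such $y$, the residuals of all fixed points lie in a countable union of compact, totally disconnected sets. This union has topological dimension zero, by the sum theorem \cite[Ch.~II]{hw}. Its connected subsets are single points, so the residual is constant on $\Omega$.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:window}}
\label{app:window}

\begin{IEEEproof}
Let $t>0$ and $\omega=\alpha\delta+1/t$. Put $\hat u(s)=e^{(1-\omega)s}\tu(s)$ and $\hat a(s)=e^{(1-\omega)s}\ta(s)$. Let $\dot x=-\omega x+\hat a$ with $x(0)=0$. By \eqref{eq:err},
\[
\hat u(s)=Wx(s)+e^{-\omega s}\tu(0).
\]
Write $A^2=\int_0^t\norm{\hat a}^2$. The inequalities of Young and Cauchy--Schwarz give $\int_0^t\norm x^2\le A^2/\omega^2$ and $\norm{x(t)}\le A/\sqrt{2\omega}$.

Both $\hat a$ and $x$ are supported on $J$, where the quadratic form of $B=\delta I-W$ is nonnegative. Thus
\[
\int_0^t\hat a^TBx=\tfrac12x(t)^TBx(t)+\omega\int_0^tx^TBx\ge0 .
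\]
The slope bound gives $\norm{\hat a}^2\le\alpha\hat a^T\hat u$. Integrating,
\[
\frac{A^2}\alpha\le\frac\delta\omega A^2+\frac{A\norm{\tu(0)}}{\sqrt{2\omega}} .
\]
Since $1/\alpha-\delta/\omega=1/(\alpha\omega t)$, we obtain $\norm{x(t)}\le\alpha t\norm{\tu(0)}/2$. Substituting this in the expression for $\hat u(t)$ proves the lemma.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:law}}
\label{app:law}

\begin{IEEEproof}
The minimizer is almost surely unique, with $k\le M$, by the first paragraph of the proof of Theorem~\ref{th:gauss}. Fix a support $\G$ of size $k$ and signs $s$. For $a$ supported on $\G$ and $r\ne0$, put $v(a)=(a_0-a,\sigma\sqrt M)$ and
\[
H(a,r)=\left(\Phi_\G^Tr-\lambda s,\ \Psi v(a)-r\right)\in\R^{k+M}.
\]
This is a Gaussian field. Its value at each point has a nondegenerate density $\varphi_{a,r}$, because $r\ne0$ and $\sigma>0$. It is affine in $(a,r)$, and its Jacobian determinant has absolute value $\det(\Phi_\G^T\Phi_\G)>0$ almost surely. It therefore has exactly one zero $(\bar a,\bar r)$, and $\bar r\ne0$ since $\lambda s\neq0$. Under these conditions, the weighted Kac--Rice formula \cite[Theorem~6.4]{aw} states that
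\begin{equation}
\E\,h(\Psi,\bar a,\bar r)=\int\E\left[h(\Psi,a,r)\det(\Phi_\G^T\Phi_\G)\,\middle|\,H(a,r)=0\right]\varphi_{a,r}(0)\,da\,dr
\label{eq:kr}
\end{equation}
for bounded continuous $h\ge0$ with compact support in $\{r\ne0\}$. Both sides define measures, so the identity extends to all Borel $h\ge0$.

Fix $(a,r)$ and use an orthonormal basis of $\R^M$ that starts with $r/\norm r$. The first row of $\Psi$ is then $q^T=r^T\Psi/\norm r$. Call the matrix of the other rows $B$, so that $\Psi^T\Psi=qq^T+B^TB$. The condition $H(a,r)=0$ reads
\[
q_\G=\lambda s/\norm r,\qquad q^Tv(a)=\norm r,\qquad Bv(a)=0 .
\]
Under this Gaussian conditioning, $B$ is independent of $q$ and is distributed as $Z\Pi/\sqrt M$ with $Z$ standard Gaussian. The zero of $H$ is the minimizer, with support $\G$ and signs $s$, exactly when $\sign(a_\G)=s$ and $|q_n|\le\lambda/\norm r$ for all $n\le N$. This event depends only on $(a,r,q)$. By \eqref{eq:kr}, the conditional law of $B$ given these variables is changed only by the determinant. This proves the first claim.

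For the second, $I-pp^T$ is invertible because $\sigma>0$. Conjugate the $\G$ block of \eqref{eq:law} by $(I-pp^T)^{-1/2}$, and rotate the image of $w$ onto the last axis. The Gram--Schmidt process shows that, before reweighting, the determinant is distributed as a constant times
\[
\chi^2_{M-1}\chi^2_{M-2}\cdots\chi^2_{M-k+1}\left(\chi^2_{M-k}+\omega\right).
\]
The $k$ factors are independent, $\chi_0^2=0$, and $\omega>0$ is a constant. The ratio of the second moment to the squared mean is at most $\prod_{j=1}^{M-1}(1+2/j)=M(M+1)/2\le M^2$. The Cauchy--Schwarz inequality finishes the proof.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:eig}}
\label{app:eig}

\begin{IEEEproof}
\emph{A variational formula.} Place $w$ and $p$ isometrically in a plane $U$. For $\xi\in U$ with $\norm\xi\le1$, put $t=(1-\norm\xi^2)^{1/2}$ and $R=(1-(p^T\xi)^2)^{1/2}\ge t$. We claim that
\begin{equation}
\cc(\rho,w,p)=\min_{\xi}\left[(w^T\xi)^2+(R-t\sqrt\rho)^2\right].
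\label{eq:var}
\end{equation}
This also proves the continuity of $\cc$. If $\rho=1$, both sides vanish. If $\rho<1$, expanding the squares shows that the bracket equals
\[
(1-\theta)(1-\rho/\theta)+\xi^TK\xi+(\sqrt\rho R-\theta t)^2/\theta,\qquad
K=(\theta-\rho)I-(1-\rho/\theta)pp^T+ww^T .
\]
The $2\times2$ matrix $K$ is positive in a direction orthogonal to $p$, and $\det K=(1-\rho/\theta)Q(\theta)\ge0$. Hence $K\succeq0$, and the bracket is at least $\cc$. If $\theta=\sqrt\rho$, equality holds at $\xi=0$. Otherwise $K$ is singular. Along a ray in its kernel, $\sqrt\rho R-\theta t$ is negative at $\xi=0$ and nonnegative at $\norm\xi=1$. Equality holds where it vanishes, which proves \eqref{eq:var}.

Now let $\rho=k/M$. The function $\sqrt\mu$ is $M^{-1/2}$-Lipschitz in $Z$. By Gaussian concentration, it suffices to prove that $\E\sqrt\mu=\sqrt\cc+O(M^{-1/4})$. All implied constants below are absolute.

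\emph{Small supports.} Suppose that $k\le\sqrt M+2$. The standard bounds on Gaussian singular values give
\[
\E\sup_{\norm x=1}\left|\norm{Zx}/\sqrt M-1\right|=O(M^{-1/4}).
\]
Up to this error, $\sqrt\mu$ is the square root of $\min\{1,\mmin(I+ww^T-pp^T)\}$, which is the minimum in \eqref{eq:var} at $\rho=0$. Restoring $\rho$ changes the square root of that minimum by at most $\sqrt\rho=O(M^{-1/4})$.

\emph{Large supports.} Suppose that $k>\sqrt M+2$. Take $U\subset\R^k$, put $d=k-2$, and define
\[
Y(\xi)=M^{-1/2}\min\left\{\norm{Z(S\xi+z)}:z\in U^\perp,\ \norm z=t\right\}.
\]
The matrix $S$ preserves $U$ and is the identity on $U^\perp$. Consequently $\norm{S\xi+z}=R$, and
\begin{equation}
\mu=\min\left\{1,\ \min_\xi\left[(w^T\xi)^2+Y(\xi)^2\right]\right\}.
\label{eq:mu}
\end{equation}
We show that $\E Y(\xi)=R-t\sqrt\rho+O(M^{-1/4})$.

Gordon's inequality \cite{gordon} states that, for a compact subset $\mathcal K$ of the sphere of radius $R$,
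\[
\E\min_{x\in\mathcal K}\norm{Zx}\ge R\,\E\norm{g_1}-\E\max_{x\in\mathcal K}g_2^Tx,
\]
where $g_1\in\R^{M-1}$ and $g_2\in\R^k$ are standard Gaussian. In our case the right side is at least $R\sqrt{M-2}-t\sqrt d$. This is the required lower bound.

For the upper bound, put $b=\norm{S\xi}$, so that $b^2+t^2=R^2$. Restrict $Z$ to the sum of $U^\perp$ and a line in $U$ containing $S\xi$, taking this line as coordinate $0$. Orthogonal changes of basis that fix this coordinate reduce the restriction to an upper bidiagonal matrix \cite{silverstein}. Its diagonal entries are distributed as $\chi_{M-1-j}$, $0\le j\le d$, and its superdiagonal entries as $\chi_{d-j}$, $0\le j<d$.

Let $L=\lfloor\sqrt M\rfloor\le d$ and $b'=\max\{b,t/\sqrt L\}$. Choose $h\in[0,1]$ with $b'^2\sum_{j=1}^Lh^{2j}=t^2$. Put $x_j=b'h^j$ for $0\le j\le L$ and $x_j=0$ for $j>L$. The vector $(b,-x_1,x_2,-x_3,\dots)$ is admissible in the minimum defining $Y$. Replacing $b$ by $b'$ costs at most $L^{-1/2}$ in expectation. Since $\E(\chi_{n-i}-\sqrt n)^2=O(i+1)$, replacing the diagonal entries by $\sqrt M$ and the superdiagonal entries by $\sqrt k$ costs $O(\sqrt{L/M})$. With $x^+=(x_1,x_2,\dots)$, we obtain
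\[
\E Y(\xi)\le\norm{x-\sqrt\rho\,x^+}+O(M^{-1/4}).
\]
Now $\norm{x^+}=t$, $\norm{x^+-hx}\le x_L\le L^{-1/2}$ and $\norm x\le R+L^{-1/2}$. Therefore
\[
\norm{x-\sqrt\rho\,x^+}\le(1-h\sqrt\rho)\norm x+L^{-1/2}\le R-t\sqrt\rho+3L^{-1/2},
\]
which is the required upper bound.

Finally, each $Y(\xi)$ is $M^{-1/2}$-Lipschitz in $Z$. As functions of $(\xi,t)$ on a two-dimensional hemisphere, $Y$ is $(\norm Z/\sqrt M)$-Lipschitz and $R-t\sqrt\rho$ is $2$-Lipschitz. Apply Gaussian concentration on an $M^{-1/2}$-net with $O(M)$ points, and use $\E\norm Z\le2\sqrt M$. This gives
\[
\E\sup_\xi\left|Y(\xi)-(R-t\sqrt\rho)\right|=O(M^{-1/4}).
\]
Since $\cc\le1$, equations \eqref{eq:var} and \eqref{eq:mu} show that this supremum bounds $|\sqrt\mu-\sqrt\cc|$.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{rozell} C.~J. Rozell, D.~H. Johnson, R.~G. Baraniuk, and B.~A. Olshausen, ``Sparse coding via thresholding and local competition in neural circuits,'' \emph{Neural Comput.}, vol.~20, 2008.

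\bibitem{brr} A.~Balavoine, J.~Romberg, and C.~J. Rozell, ``Convergence and rate analysis of neural networks for sparse approximation,'' \emph{IEEE Trans. Neural Netw. Learn. Syst.}, vol.~23, pp.~1377--1389, 2012. Corrected version: arXiv:1107.5988.

\bibitem{loj} A.~Balavoine, C.~J. Rozell, and J.~Romberg, ``Convergence of a neural network for sparse approximation using the nonsmooth {\L}ojasiewicz inequality,'' in \emph{Proc. Int. Joint Conf. Neural Netw.}, 2013.

\bibitem{tang} P.~T.~P. Tang, ``Convergence of LCA flows to (C)LASSO solutions,'' arXiv:1603.01644, 2016.

\bibitem{speed} A.~Balavoine, C.~J. Rozell, and J.~Romberg, ``Convergence speed of a dynamical system for sparse recovery,'' \emph{IEEE Trans. Signal Process.}, vol.~61, 2013.

\bibitem{abbas} B.~Abbas and H.~Attouch, ``Dynamical systems and forward--backward algorithms associated with the sum of a convex subdifferential and a monotone cocoercive operator,'' \emph{Optimization}, vol.~64, 2015.

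\bibitem{positive} V.~Centorrino, A.~Gokhale, A.~Davydov, G.~Russo, and F.~Bullo, ``Positive competitive networks for sparse reconstruction,'' arXiv:2311.03821, 2023.

\bibitem{gokhale} A.~Gokhale, A.~Davydov, and F.~Bullo, ``Proximal gradient dynamics: Monotonicity, exponential convergence, and applications,'' arXiv:2409.10664, 2024.

\bibitem{liang} J.~Liang, J.~Fadili, and G.~Peyr\'e, ``Local linear convergence of forward--backward under partial smoothness,'' in \emph{Adv. Neural Inf. Process. Syst.}, 2014.

\bibitem{oymak} S.~Oymak, B.~Recht, and M.~Soltanolkotabi, ``Sharp time--data tradeoffs for linear inverse problems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{vidyasagar} M.~Vidyasagar, ``Location and stability of the high-gain equilibria of nonlinear neural networks,'' \emph{IEEE Trans. Neural Netw.}, vol.~4, 1993.

\bibitem{bm} M.~Bayati and A.~Montanari, ``The LASSO risk for Gaussian matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012. Numbering as in arXiv:1008.2581.

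\bibitem{contract} V.~Centorrino, A.~Gokhale, A.~Davydov, G.~Russo, and F.~Bullo, ``Euclidean contractivity of neural networks with symmetric weights,'' arXiv:2302.13452, 2023.

\bibitem{bbp} J.~Baik, G.~Ben~Arous, and S.~P\'ech\'e, ``Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices,'' \emph{Ann. Probab.}, vol.~33, 2005.

\bibitem{asgari} K.~Asgari, A.~Montanari, and B.~Saeed, ``Local minima of the empirical risk in high dimension: General theorems and convex examples,'' arXiv:2502.01953, 2025.

\bibitem{maillard} A.~Maillard, T.~Bonnaire, and G.~Biroli, ``Topological exploration of high-dimensional empirical risk landscapes: General approach, and applications to phase retrieval,'' arXiv:2602.17779, 2026.

\bibitem{mm} L.~Miolane and A.~Montanari, ``The distribution of the Lasso: Uniform control over sparse balls and adaptive parameter tuning,'' \emph{Ann. Statist.}, vol.~49, pp.~2313--2335, 2021. Numbering as in arXiv:1811.01212.

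\bibitem{dmm} D.~L. Donoho, A.~Maleki, and A.~Montanari, ``Message-passing algorithms for compressed sensing,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~106, 2009.

\bibitem{hw} W.~Hurewicz and H.~Wallman, \emph{Dimension Theory}. Princeton Univ. Press, 1941.

\bibitem{aw} J.-M. Aza\"{\i}s and M.~Wschebor, \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

\bibitem{gordon} Y.~Gordon, ``On Milman's inequality and random subspaces which escape through a mesh in $\R^n$,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math., vol.~1317. Springer, 1988.

\bibitem{silverstein} J.~W. Silverstein, ``The smallest eigenvalue of a large dimensional Wishart matrix,'' \emph{Ann. Probab.}, vol.~13, 1985.

\end{thebibliography}
\end{document}
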